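\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\src}{src}
\newcommand{\EOCT}{\textsc{Enum Odd Cycle Transversal}}
\newcommand{\EEB}{\textsc{Enum Edge Bipartization}}
\newcommand{\problenum}[3]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1\\
\textbf{Instance:} #2\\ \textbf{Enumerate:} #3}}\end{center}}

\title{Enumeration kernels for Edge Bipartization\\ and Odd Cycle Transversal}
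\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial-delay enumeration kernels, introduced by Golovach et al.\ [J.\ Comput.\ Syst.\ Sci., 2022], compress an enumeration problem so that each solution of the small instance expands, with polynomial delay, into its own non-empty set of original solutions. Bougeret et al.\ [IPEC, 2025] obtained such kernels for \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}. We turn to the cut problems whose decision kernels rely on matroid theory. Our first result is a deterministic kernel of polynomial size for listing all ways to make a graph bipartite by deleting at most $k$ edges. Our main result is a randomized kernel of size $k^{O(\log k)}$ for listing all odd cycle transversals of size at most $k$. Its size is polynomial whenever $k$ exceeds the optimum by at most a constant. In particular, minimum odd cycle transversals can be compressed to polynomial size for enumeration, although this is conjectured to be impossible for counting. The proof combines a covering lemma that controls the connectivity left by near-minimum cuts with a scheme in which the supersets of a small solution pay for the search for the others.
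\end{abstract}

\section{Introduction}

An enumeration problem asks for the whole solution set $\Sol(x)$ of an instance $x$. This set may be exponentially large, so the usual standard of efficiency is \emph{polynomial delay}: the time before the first output, between two outputs, and after the last one is polynomial in $|x|$. When finding even one solution is NP-hard, we may still hope to confine the hardness to a small instance. For decision problems this is the purpose of \emph{kernelization}, which shrinks an instance in polynomial time to a size bounded by a function of a parameter $k$.

Three vertex-deletion problems have driven much of that theory: \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Odd Cycle Transversal}. The first two are kernelized by local reduction rules, and the third is much harder. Reed, Smith, and Vetta~\cite{RSV} reduced it to exponentially many minimum cut problems. Kratsch and Wahlstr\"om~\cite{KW14,KW20} compressed all of these at once by means of matroids, obtaining randomized polynomial kernels for it and for \textsc{Edge Bipartization}. Their \emph{cut-covering lemma} was recently derandomized by Koana and Kumabe~\cite{KK}. For \textsc{Vertex Multiway Cut}, this line of work has led to a kernel of size $k^{O(\log k)}$~\cite{ESW}.

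Kernels for enumeration were first defined in general by Creignou et al.~\cite{CMMSV}. Golovach et al.~\cite{GKKL} then introduced \emph{polynomial-delay enumeration (PDE) kernels}, in which every solution of the compressed instance must be lifted to a non-empty set of solutions, and these sets must partition $\Sol(x)$. Small PDE kernels are known for matching cuts and their relatives~\cite{GKKL,KM} and for long paths~\cite{KMS}. Bougeret, Gomes, dos Santos, and Sau~\cite{BGSS} asked whether the classical techniques survive in this model, and gave kernels with $2k$ vertices for \textsc{Enum Vertex Cover} and $O(k^3)$ vertices for \textsc{Enum Feedback Vertex Set}. Bougeret, Gomes, and Sau~\cite{BGS} identified non-emptiness as the main source of difficulty and studied a relaxed model without it.

To our knowledge, no PDE kernel of subexponential size was known for any problem whose decision kernel needs the matroid method. There is a reason for this. Cut covering keeps one minimum cut for each choice of terminals and forgets all the others. Nor can we hope to preserve solutions one by one. Lokshtanov et al.~\cite{LMSZ} showed that, under their SUM-conjecture, counting odd cycle transversals has no polynomial compression, even when all solutions are of minimum size.

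\subparagraph*{Our contributions.}
We work in the original model of Golovach et al., so our results also hold in the relaxed one. We first treat edge deletion.

\problenum{\EEB}{A graph $G$ and an integer $k$.}{All $F\subseteq E(G)$ with $|F|\le k$ such that $G-F$ is bipartite.}

\begin{theorem}\label{thm:edge}
\EEB{} admits a deterministic PDE kernel of size $k^{O(1)}$.
\end{theorem}

The proof is short, because the solutions can be grouped by 2-colorings of $G$, and cut covering tells us which colorings of a small set extend to a cheap coloring. Our main result concerns vertex deletion. We write $\oct(G)$ for the minimum size of an odd cycle transversal.

\problenum{\EOCT}{A graph $G$ and an integer $k$.}{All $S\subseteq V(G)$ with $|S|\le k$ such that $G-S$ is bipartite.}

\begin{theorem}\label{thm:oct}
\EOCT{} admits a randomized PDE kernel of size $k^{O(\log k)}$. On instances promised to satisfy $k\le\oct(G)+\ell$, it admits one of size $k^{O(\log(\ell+2))}$.
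\end{theorem}

For fixed $\ell$ the size is polynomial. The case $\ell=0$ separates enumeration from counting under the SUM-conjecture. For unrestricted $k$ our bound is quasi-polynomial, and we do not obtain a polynomial one.

The difficulty is that $G-S$ may have many components, each of which can be recolored independently. One solution then belongs to exponentially many cut problems, and selecting one of them imposes connectivity constraints that a minimum cut computation cannot enforce. We proceed in three steps.
\begin{enumerate}[(i)]
\item We prove a covering lemma for connectivity. Once a cut is known on a small marked set, the way it separates the terminals is known up to $O(e)$ components, where $e$ is its excess over the minimum (Lemma~\ref{lem:components}).
\item We repeat the marking until this excess is comparable to the unused budget $\sigma$ of an actual solution. Each repetition halves a gap that starts at $\ell$ or less. What remains unknown can then be searched in time $N^{O(\sigma)}\poly(n)$, where $N$ bounds the size of the marked sets.
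\item A solution with unused budget $\sigma$ has about $\binom n\sigma$ supersets that are solutions. Unless the input is already small, outputting some of them buys the time for this search.
\end{enumerate}

Our marking procedure builds on the tensors of gammoid vectors of Kratsch and Wahlstr\"om~\cite{KW20}, with a representation in the style of Mason~\cite{Mason}. We let one factor range over power series and choose bases of minimum valuation, as in valuated matroids~\cite{DW}. Combining gammoids with an expander decomposition, to get a bound linear in the number of terminals, is an idea from sparsifiers for edge connectivity~\cite{Chal,Liu}. The description of all minimum cuts by implications is due to Picard and Queyranne~\cite{PQ}. Buffering outputs to regularize the delay is standard~\cite{CS}.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} fixes the definitions and the known tools. Sections~\ref{sec:edge} and~\ref{sec:oct} prove Theorems~\ref{thm:edge} and~\ref{thm:oct}, respectively. Section~\ref{sec:final} lists open questions.

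\section{Preliminaries}\label{sec:prelim}

Graphs are simple, $n=|V(G)|$, and $[k]=\{1,\dots,k\}$. For a vertex set $R$, we write $N(R)$ for its neighbors outside $R$, and $N[R]=R\cup N(R)$. To \emph{bypass} a vertex is to join all its in-neighbors to all its out-neighbors and then delete it; in an undirected graph, its neighborhood becomes a clique. This does not change which sets of other vertices are separators. \emph{Flashlight search} fixes variables one at a time and enters a branch only if it contains a solution. It has polynomial delay whenever this test takes polynomial time.

\begin{definition}[Golovach et al.~\cite{GKKL}]
A \emph{PDE kernel} of size $f$ consists of two algorithms. The \emph{compression algorithm} maps an instance $x$ with parameter $k$, in polynomial time, to an instance $y$ of the same problem whose size and parameter are at most $f(k)$. The \emph{lifting algorithm}, given $x$, $y$, and $Y\in\Sol(y)$, lists a non-empty set $\mathcal S_Y$ with polynomial delay. The sets $\mathcal S_Y$ partition $\Sol(x)$.
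\end{definition}

In a \emph{randomized} PDE kernel both algorithms may toss coins. With probability at least $1-2^{-n}$, the instance $y$ determines such a partition. Each run of the lifting algorithm then lists $\mathcal S_Y$ with polynomial delay, with probability at least $1-2^{-n}$. Our randomized subroutines can be given error $2^{-t}$ in time polynomial in $t$, and are called at most $2^{\poly(n)}$ times. We therefore argue as if they never fail.

\begin{proposition}[Cut covering]\label{prop:cover}
In both statements, separators are vertex sets that may contain terminals.
\begin{enumerate}[(a)]
\item \textup{\cite{KW20}} Given a graph $H$ and $Q\subseteq V(H)$, one can find in randomized polynomial time a set $Z\supseteq Q$ of size $O(|Q|^3)$ that contains a minimum $(A,B)$-separator of $H-R$ for all $A,B,R\subseteq Q$.
\item \textup{\cite{KK}} Given a digraph and disjoint vertex sets $Q_0,Q_1$, one can find in deterministic polynomial time a set $Z\supseteq Q_0\cup Q_1$ of size $O(|Q_0\cup Q_1|^3)$ that contains a minimum $(A,B)$-separator for all $A\subseteq Q_0$ and $B\subseteq Q_1$.
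\end{enumerate}
\end{proposition}

Bypassing all vertices outside $Z$ thus preserves the sizes of these minimum separators.

We use the reduction to cuts of~\cite{RSV}. Suppose that $G-X$ has a proper 2-coloring $\beta$. The graph $H_X$ is obtained from $G-X$ by adding two \emph{copies} $x^0,x^1$ of each $x\in X$, where $x^i$ is adjacent to the neighbors $u\notin X$ of $x$ with $\beta(u)=i$. A 2-coloring $\chi$ of $G$ gives the \emph{label} $\chi(u)+\beta(u)$ to $u\notin X$ and the label $\chi(x)+i+1$ to $x^i$, modulo~2. An edge of $G$ that is not inside $X$ is properly colored if and only if the corresponding edge of $H_X$ joins equal labels.

The next lemma lets us describe a compressed instance by a Boolean circuit, and pass a message to the lifting algorithm.

\begin{lemma}\label{lem:encode}
Given a circuit $\Gamma$ and a bit string, we can construct in polynomial time an instance of either of our two problems from which the string can be read. Its solutions all have the same size, equal to the budget, and they correspond to the satisfying inputs of $\Gamma$ by a polynomial-time bijection.
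\end{lemma}

\begin{proof}
Assume fan-in at most two, and count the inputs as gates. For each gate, create a clique with one vertex for each consistent assignment to the gate and its inputs, requiring the output gate to be true. Join any two vertices that disagree on some gate. Call the graph $K$, and let $b$ be $|V(K)|$ minus the number of gates. Every vertex cover of $K$ has size at least $b$, and those of size $b$ correspond to the satisfying inputs.

For vertex deletion, give the ends of each edge of $K$ a set of $b+1$ new common neighbors, and use budget $b$. A solution must contain a vertex cover of $K$, and deleting a vertex cover leaves a forest.

For edge deletion, use budget $b'=|E(K)|+b$. Add a vertex $z$ adjacent to all of $V(K)$. For each edge $e$ of $K$, add a vertex $z_e$ adjacent to both ends of $e$, and join it to $z$ by $b'+1$ new paths of length three. Given a solution $F$, properly color what remains so that $z$ has color~1. Then every $z_e$ has color~0. Let $C$ be the vertices of $K$ of color~1, and let $t$ be the number of edges of $K$ not covered by $C$. The triangles on the $z_e$ and the edges from $z$ to $K$ contain $|E(K)|+2t+|C|$ monochromatic edges, and $|C|+t\ge b$. Hence $t=0$, $|C|=b$, and $F$ consists of exactly these edges. Conversely, each such $C$ gives a different solution.

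Finally, append one isolated path per bit, of length one or two. The budget is already exhausted, so the solutions do not change.
\end{proof}

\section{A polynomial kernel for \EEB}\label{sec:edge}

Fix an order on the vertices and one on the edges. A 2-coloring $\chi$ is \emph{normal} if the first vertex of each component of $G$ has color~0. Let $\mono(\chi)$ be its set of monochromatic edges. A set $F$ leaves a bipartite graph if and only if it contains $\mono(\chi)$ for some normal $\chi$, and distinct normal colorings have distinct sets $\mono(\chi)$. Let $\chi_F$ be the normal coloring with $\mono(\chi_F)\subseteq F$ for which the incidence vector of $\mono(\chi_F)$ is lexicographically largest.

\begin{lemma}\label{lem:edgeclass}
If $\chi$ is normal and $|\mono(\chi)|\le k$, then the solutions $F$ with $\chi_F=\chi$ form a non-empty set that can be listed with polynomial delay.
\end{lemma}

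\begin{proof}
Whether an edge is monochromatic is a linear condition over $\mathbb F_2$, so $\chi_F$ can be computed greedily in polynomial time. The set $F=\mono(\chi)$ has $\chi_F=\chi$. Moreover, if $\chi_F=\chi$ and $\mono(\chi)\subseteq F'\subseteq F$, then $\chi_{F'}=\chi$. A depth-first search that starts at $\mono(\chi)$ and adds edges in increasing order therefore lists the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
If $n\ge2^k$, we find a solution, or learn that none exists, in time $2^k\poly(n)=\poly(n)$~\cite{Guo}. Otherwise, the $O(\log n)$-approximation of~\cite{GVY} either shows that none exists or finds $O(k^2)$ edges whose deletion leaves a bipartite graph. If there is no solution, we output a trivial no-instance. Otherwise, let $X$ be the ends of the edges found, and put $X$ first in the vertex order.

Call $c\colon X\to\{0,1\}$ \emph{feasible} if it extends to a normal $\chi$ with $|\mono(\chi)|\le k$. After fixing the colors of $X$ and of any other vertices, minimizing $|\mono(\chi)|$ is a minimum edge cut problem in $H_X$. Flashlight search thus lists these extensions of $c$ with polynomial delay. By Lemma~\ref{lem:edgeclass}, we can list the solutions $F$ with $\chi_F|_X=c$ with polynomial delay. For feasible $c$, these sets are non-empty and partition $\Sol(G,k)$.

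If $n\ge 2^k$, there are at most $4^k\le n^2$ maps $c$. We output an instance with one solution and let the lifting algorithm handle all of them.

Otherwise, we compress the feasibility test. Take the line graph of $H_X$, with arcs in both directions. For each copy $x^i$, add $k+1$ sources and $k+1$ sinks attached to the edges at $x^i$. Apply Proposition~\ref{prop:cover}(b) and bypass the vertices outside $Z$. The resulting digraph has size $k^{O(1)}$. For every $c$, it determines the minimum edge cut between the copies of label~0 and those of label~1, capped at $k+1$. Together with $G[X]$ and the list of vertices of $X$ that come first in their components, this gives a circuit of size $k^{O(1)}$ accepting exactly the feasible maps. Components disjoint from $X$ are bipartite and impose no condition. Lemma~\ref{lem:encode} finishes the proof.
\end{proof}

\section{Odd Cycle Transversal}\label{sec:oct}

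Throughout this section, $k\le\oct(G)+\ell$ and $\ell\le k$. The choice $\ell=k$ is always valid, so it suffices to prove the second statement of Theorem~\ref{thm:oct}.

We start as in~\cite{KW14}. Suppose that $n\ge2^k$. The $3^k\poly(n)$ algorithm~\cite{RSV,LSS} then runs in polynomial time. It also decides whether some solution contains one given set and avoids another, once each forbidden vertex is replaced by $k+1$ twins. Flashlight search now has polynomial delay, and an instance with one or no solution is a kernel.

So assume that $n<2^k$ and $k\ge 2$. By the approximation algorithm of~\cite{ACMM}, we either reject or find an odd cycle transversal $X$ of size $O(k^2)$. Put $s=2k$. All graphs whose vertices we mark have at most $2n\le2^s$ vertices. We fix an order on the vertices of $G$ and of $H_X$.

\subparagraph*{Marking.}
Let $H$ be a graph and $Q\subseteq V(H)$. A \emph{region} is a set $R\subseteq V(H)$ with $|N(R)|\le s$, and we write $\partial R=N(R)\setminus Q$. An \emph{$R$-linkage} is a collection of paths from $Q\cap R$ to $\partial R$ whose inner vertices lie in $R\setminus Q$, and no two of which share an inner vertex. A path that is a single edge may be repeated. The \emph{deficiency} $\df(R)$ is the least number of vertices of $\partial R$ that end no path, over all $R$-linkages. We say that $R$ \emph{doubles} $v\in\partial R$ if, in some $R$-linkage, every vertex of $\partial R$ ends a path and $v$ ends two.

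\begin{lemma}\label{lem:mark}
In randomized polynomial time we can compute a set $\Mark(H,Q)\supseteq Q$ of size $s^{O(1)}|Q|$ with the following property. For every region $R_0$ there is a set $M$ with $|M|\le\df(R_0)$ such that $\Mark(H,Q)$ contains each $v\in\partial R_0\setminus M$ that is doubled by three regions $R_1,R_2,R_3$ with $R_0\cap R_1\cap R_2\cap R_3=\emptyset$.
\end{lemma}

\begin{proof}
\emph{Decomposition.} We may assume $Q\neq\emptyset$. We maintain \emph{pieces} $(V_j,Q_j)$ with $Q_j\subseteq V_j$, starting from $(V(H),Q)$. A separation of a piece is a partition $(L,C,L')$ of $V_j$ with no edge between $L$ and $L'$. Let $a$ be the smaller of $|Q_j\cap(L\cup C)|$ and $|Q_j\cap(L'\cup C)|$. The minimum of $|C|/a$ can be approximated within a factor $O(\log|V_j|)$ in polynomial time~\cite{FHL}. Whenever this finds a separation with $a\ge1$ and $|C|\le a/(6s)$, we replace the piece by
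\[
(L\cup C,\ (Q_j\cap L)\cup C)\qquad\text{and}\qquad(L'\cup C,\ (Q_j\cap L')\cup C).
\]
If $t=|Q_j|$, the new terminal sets are non-empty, with sizes $t_1\le(1+\frac1{6s})a\le 2t/3$ and $t_2\le t-(1-\frac1{6s})a$. Since $(2/3)^{1/s}\le1-\frac1{3s}$, we get $t_1^{1+1/s}+t_2^{1+1/s}\le t^{1+1/s}$. Hence the process ends with $\sum_j|Q_j|\le|Q|^{1+1/s}\le2|Q|$. In each final piece, every separation with $|C|\le s$ has $a\le q$, for some $q=O(s^3)$.

We mark all of $Q'=\bigcup_jQ_j$. The sets $V_j\setminus Q_j$ partition the other vertices, and $N(V_j\setminus Q_j)\subseteq Q_j$. Take an $R$-linkage, keep the paths that end in $V_j\setminus Q_j$, and start each of them at its last vertex in $Q'$. The result is an $(R\cap V_j)$-linkage in $(H[V_j],Q_j)$. Doubling therefore passes to the pieces, and the deficiencies in the pieces sum to at most $\df(R)$. So it suffices to treat one final piece, which we again call $(H,Q)$.

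Call a region $R$ \emph{light} if $|Q\cap N[R]|\le4q$. Any other region has $|Q\setminus R|\le q$. Among four regions with empty intersection, one is light: otherwise $|Q|\le4q$, and then all are.

\emph{Vectors.} Form a digraph from $H-Q$ by orienting each edge both ways. For each $t\in Q$, add $s+1$ sources with arcs to $N(t)\setminus Q$. For each $u\notin Q$, add a sink $u'$ with the same in-neighbors as $u$. Write $\src(U)$ for the sources belonging to $Q\cap U$. Consider the \emph{gammoid} of this digraph, the matroid in which a set is independent if it can be reached from the sources by disjoint paths.

Let $\mathbb K$ be a prime field whose size is exponential in a large enough polynomial of the input size, and let $\varepsilon$ be an indeterminate. The \emph{valuation} of an element of $\mathbb K(\varepsilon)$ is its order in $\varepsilon$, which is $+\infty$ for zero. Given a dimension $d$, assign a random vector $\psi(t)\in\mathbb K^d$ to each source and a random $a_{tu}\in\mathbb K$ to each arc. The equations
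\[
\psi(u)=\varepsilon\sum_{t\to u}a_{tu}\,\psi(t),
\]
one for each non-source $u$, have a unique solution over $\mathbb K(\varepsilon)$. It has two properties.
\begin{enumerate}[(F1)]
\item If $C$ separates $u\notin C$ from the sources, then $\psi(u)$ is a combination of $\psi(C)$ whose coefficients have positive valuation. Indeed, let $O$ be the set of vertices outside $C$ that are separated from the sources by $C$. Its equations read $\psi_O=\varepsilon A\psi_O+\varepsilon A'\psi_C$ for matrices $A,A'$ over $\mathbb K$. Thus $\psi_O=\varepsilon(I-\varepsilon A)^{-1}A'\psi_C$.
\item With high probability, every independent set of size at most $d$ has linearly independent vectors. Indeed, put $a_{tu}=1$ along disjoint paths to the set, put $a_{tu}=0$ elsewhere, and start the paths with distinct unit vectors. This makes a minor non-zero, so the Schwartz--Zippel lemma and a union bound apply.
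\end{enumerate}
By Menger's theorem, $\psi$ represents the gammoid truncated to rank $d$. With high probability, so do the vectors $\phi$ over $\mathbb K$ obtained by substituting a random element for $\varepsilon$.

Put $d=4q(s+1)+s+1$ and $d^+=d+(s+1)|Q|$. Fix $\psi,\phi$ of dimension $d$ and $\psi^+,\phi^+$ of dimension $d^+$. For $i^*\in\{0,1,2,3\}$ and $u\notin Q$, let
\[
\tau_{i^*}(u)=\psi(u)\otimes\phi(u')\otimes\phi(u')\otimes\phi(u'),
\]
except that factor number $i^*$, counting from zero, uses $\psi^+$ or $\phi^+$.

Call a basis of a family of vectors over $\mathbb K(\varepsilon)$ \emph{dominant} if it expresses every member with coefficients of non-negative valuation. Exchanging along a coefficient of negative valuation lowers the valuation of the determinant of the basis. A dominant basis therefore exists. For our tensors it is found in polynomial time, since all degrees are polynomially bounded. For each $i^*$, we repeat the following $4s$ times: choose a dominant basis among the tensors $\tau_{i^*}(u)$ not yet chosen, and mark its vertices. This marks at most $16s\,d^3d^+=s^{O(1)}|Q|$ vertices.

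\emph{Correctness.} Given $R_0$, use $\psi^+$ if $R_0$ is light and $\psi$ otherwise. Let $J_0=\src(V(H)\setminus R_0)$. In either case the dimension is at least $|J_0|+s$. By (F2), the vectors of $\partial R_0$ have rank at least $|\partial R_0|-\df(R_0)$ modulo the span of the vectors of $J_0$. Choose a dominant basis of them in this quotient, and let $M$ be the rest of $\partial R_0$.

Now take $v,R_1,R_2,R_3$ as in the statement. Let $f_0$ be a linear functional that is 1 on the vector of $v$, and 0 on the vectors of $J_0$ and of the other members of the basis. Its values on $\partial R_0$ have non-negative valuation. By (F1), its value at every $u\notin N[R_0]\cup Q$ has positive valuation.

Let $i^*=0$ if $R_0$ is light, and otherwise let $R_{i^*}$ be any light region among the other three. Fix $i\ge1$. The set $J_i=\partial R_i\cup\src(V(H)\setminus R_i)$ separates $u'$ from the sources for every $u\notin N[R_i]\cup Q$. Since $R_i$ doubles $v$, the set $J_i\cup\{v'\}$ is independent. So $v'$ is not spanned by these sinks $u'$ in the gammoid. Furthermore, the sinks $u'$ with $u\in R_{i^*}$ have rank less than $d$, because $\src(N[R_{i^*}])\cup\partial R_{i^*}$ separates them from the sources. We thus find a functional $f_i$ \emph{over $\mathbb K$} on factor $i$ that is 1 at $v'$ and vanishes at $u'$
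\begin{itemize}
\item for all $u\notin N[R_i]\cup Q$, if $i=i^*$;
\item for all $u\in R_{i^*}\setminus(N[R_i]\cup Q)$, if $i\ne i^*$.
\end{itemize}
Let $f=f_0\otimes f_1\otimes f_2\otimes f_3$, so that $f(\tau_{i^*}(v))=1$. Consider $u\notin Q\cup\bigcup_i\partial R_i$. If $u\notin R_{i^*}$, we use factor $i^*$. Otherwise we use a factor $i$ with $u\notin R_i$. Either way, $f(\tau_{i^*}(u))$ has positive valuation.

Suppose that $v$ is not marked. One of the $4s$ disjoint bases avoids $\bigcup_i\partial R_i$, since this set has fewer than $4s$ vertices besides $v$. Expanding $\tau_{i^*}(v)$ in that basis shows that 1 has positive valuation, a contradiction.
\end{proof}

We write $\Mark^2(H,Q)=\Mark(H,\Mark(H,Q))$.

\subparagraph*{States.}
We identify $S\subseteq V(G)$ with the subset of $V(H_X)$ in which each vertex of $S\cap X$ is replaced by its two copies. The size $|S|$ always counts vertices of $G$, so a solution occupies at most $s$ vertices of $H_X$.

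A \emph{state} is a tuple $\nu=(H,Q,D,A_0,A_1)$, where $D,A_0,A_1$ are disjoint subsets of $Q\subseteq V(H)$. The vertices of $A_a$ are the \emph{terminals of label $a$}. A \emph{cut} of $\nu$ is a set $S\subseteq V(H)$ with $S\cap Q=D$ such that $H-S$ has no path from $A_0$ to $A_1$. Let $\mu(\nu)$ be the minimum size of a cut. A \emph{flow} is a family of $A_0$--$A_1$ paths in $H-D$ that are disjoint outside $Q$. A maximum flow has $\mu(\nu)-|D|$ paths.

Each set $D\subseteq X$ and proper 2-coloring $c$ of $G[X\setminus D]$ give a \emph{start state}. In it, $H=H_X$, the set $Q$ consists of all copies, and the copies outside $D$ are labeled according to $c$. Its cuts are exactly the sets $S$ with $S\cap X=D$ such that $c$ extends to a proper 2-coloring of $G-S$. All other states arise from start states by two operations, and inherit $c$.

\begin{itemize}
\item \emph{Refinement}, defined when $\mu(\nu)\le k$. Let $Z=\Mark^2(H,Q)$. Choose, greedily in the vertex order, an inclusion-minimal $Y\subseteq Z\setminus Q$ such that some maximum flow meets $Z\setminus Q$ only in $Y$. Such a flow visits all of $Y$. A refinement $\nu'$ is obtained by adding any subset of $Z\setminus Q$ to $D$, distributing the remaining vertices of $Y$ between $A_0$ and $A_1$, and replacing $Q$ by $Z$. We set $\base(\nu')=\mu(\nu)$.
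\item \emph{Advance at $v\notin Q$}, defined when $\nu$ has a base. Bypass all vertices outside $Q$ that precede $v$, and add $v$ to both $Q$ and $D$. The base is unchanged.
\end{itemize}
A cut $S$ \emph{chooses} the refinement in which $D$ becomes $S\cap Z$, and a vertex of $Y\setminus S$ gets label~1 exactly when it is connected to $A_1$ in $H-S$.

To avoid repetitions, we measure how far a state is from the canonical way of coloring $G-S$. For vertex sets $S_0,S_1$, let $\Pi(S_0,S_1)$ be the finest partition of the terminals in which
\begin{itemize}
\item two terminals of $A_a$ are together if they are connected in $H-S_a$, for $a=0,1$;
\item the copies of $x,y\in X\setminus D$ are together if $x=y$ or $xy\in E(G)$.
\end{itemize}
Put $\Pi(S)=\Pi(S,S)$ and $\Pi_\nu=\Pi(D\cup A_1,D\cup A_0)$. For cuts $S_0,S_1$, the partition $\Pi(S_0,S_1)$ refines $\Pi_\nu$.

A class is \emph{wrong} in two cases: it contains copies, and the first vertex of $X$ with copies in it has $c$-color~1; or it contains no copy and lies in $A_1$. Let $w_\nu(S)$ and $w(\nu)$ count the wrong classes of $\Pi(S)$ and of $\Pi_\nu$. Merging two classes by one of the rules above lowers this count by zero or one. Hence every cut $S$ satisfies
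\begin{equation}\label{eq:wrong}
w(\nu)\le w_\nu(S)\le w(\nu)+|\Pi(S)|-|\Pi_\nu|.
\end{equation}

Neither operation changes the connectivity in $H-S$ between the vertices that remain. Also, when $S$ chooses a refinement, each new terminal of label~1 joins an old class. This gives the following.

\begin{observation}\label{obs:ops}
If $\nu'$ arises from $\nu$ by one operation, then every cut $S$ of $\nu'$ is a cut of $\nu$, and $w_\nu(S)\le w_{\nu'}(S)$. Conversely, a cut $S$ of $\nu$ is a cut of the refinement it chooses, and of the advance at the first vertex of $S\setminus Q$. In both cases its number of wrong classes is unchanged.
\end{observation}

In particular, all cuts are odd cycle transversals, and $k-\ell\le\base(\nu)\le\mu(\nu)$.

\begin{lemma}\label{lem:mincut}
If $\mu(\nu)\le k$, then $\Mark(H,Q)$ contains a minimum cut of $\nu$.
\end{lemma}

\begin{proof}
Choose a minimum cut $D\cup C$ for which the set $R$ reachable from $A_0$ is minimal. Then $\partial R=C$, and $R$ doubles each $v\in C$. Otherwise, the max-flow min-cut theorem with demand two at $v$ would give a minimum cut with a smaller set $R$. The final parts of the paths of a maximum flow show that $R_0=V(H)\setminus N[R]$ has $\partial R_0=C$ and deficiency zero. Apply Lemma~\ref{lem:mark} with $R_1=R_2=R_3=R$.
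\end{proof}

The next lemma is the structural core of the proof. It says that, after a refinement, a cut can create new components only in proportion to its excess.

\begin{lemma}\label{lem:components}
Let $S$ be a cut of size at most $k$ of a state $\nu'=(H,Q',D',A'_0,A'_1)$ that has a base, and let $a\in\{0,1\}$. The number of components meeting $A'_a$ in $H-S$ exceeds that in $H-D'-A'_{1-a}$ by at most $23(|S|-\base(\nu'))$.
\end{lemma}

\begin{proof}
An advance preserves the first number and cannot decrease the second. So assume that $\nu'$ is a refinement of $\nu=(H,Q,D,A_0,A_1)$, and by symmetry that $a=0$. Put $e=|S|-\mu(\nu)$, $Z_1=\Mark(H,Q)$, and $Z=\Mark(H,Z_1)$. Let $\mathcal P$ be a maximum flow of $\nu$ that meets $Z\setminus Q$ exactly in $Y$.

Call a path of $\mathcal P$ \emph{regular} if it meets $S$ exactly once. Let $E$ be the vertices of $S\setminus D$ that lie on no regular path. If $p$ paths are not regular, then $|E|=e+p\ge2p$. Hence $|E|\le2e$.

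The \emph{wires} of a cut of $\nu$ are the components meeting $A_0$ after its deletion. Consider the cuts $S'=D\cup E\cup C$ of $\nu$, where $C$ has one vertex on each regular path, such that the wires of $S$ are contained in distinct wires of $S'$. The cut $S$ is one of them. Choose $S'$ so that the union of its wires is largest. From now on, wires are those of $S'$. They are as many as those of $S$. Let $B$ be the set of vertices that are neither in $S'$ nor in a wire.

A regular path runs inside a wire up to its vertex in $C$, and inside $B$ afterwards. That vertex is in $S$, or comes after the vertex of $S$ on the path and is then connected to $A_1$ in $H-S$. If it belongs to $Z$, then it belongs to $Y$, and so to $D'\cup A'_1$. Therefore
\begin{equation}\label{eq:wall}
S'\cap Z\subseteq D'\cup A'_1.
\end{equation}
We will discard at most $22e$ wires so that every remaining wire has all its neighbors in $Z$.

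We use the following fact twice. Given $W\subseteq S'$, we can discard at most $3|W|$ wires so that each vertex of $W$ adjacent to a remaining wire has three \emph{private} remaining wires. These are adjacent to it, and are not assigned to any other vertex. Indeed, take a maximal $W'\subseteq W$ adjacent to at most $3|W'|$ wires, discard those wires, and apply Hall's theorem to $W\setminus W'$. We first use this with $W=E$, discarding at most $6e$ wires.

For a set $\mathcal F$ of wires, let $\rho(\mathcal F)$ be the largest number of distinct ends in a $(B\cup\bigcup\mathcal F)$-linkage. The regular paths give $|C|\le\rho(\mathcal F)\le|C|+|E|$. Starting from the empty set, build $\mathcal F_2$ by adding single wires as long as this increases $\rho$. Build $\mathcal F_3$ in the same way from the wires outside $\mathcal F_2$. Here all wires may be used, discarded or not. Each of the two sets has at most $2e$ wires, and we discard them too. Call the wires that remain \emph{good}.

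Let $R_0$ be the union of all wires. The regular paths show that $\df(R_0)\le|E|$. Let $M$, with $|M|\le2e$, be the set that Lemma~\ref{lem:mark} provides for $R_0$ and $(H,Q)$.

\begin{claim}
If $U$ is a good wire and $v\in(C\cap N(U))\setminus M$, then $v\in Z_1$.
\end{claim}

\begin{proof}[Proof of the claim]
We first show that $R_1=V(H)\setminus N[U]$ doubles $v$. Consider the following network. Each vertex of $C$ supplies one unit, except that $v$ supplies two. Units travel through $B$ to $A_1$, with capacity one at each vertex of $B\setminus Q$. A vertex of $C$ adjacent to a wire other than $U$ may also send units directly to the sink, through an \emph{exit}. The regular paths route $|C|$ units without using an exit.

Suppose that this is maximum. A minimum cut of the network consists of the supplies outside some $C_0\subseteq C$, together with a set $C_1\subseteq B\setminus Q$. No vertex of $C_0$ has an exit, and $C_1$ meets every path from $C_0$ through $B$ to $A_1$. The regular paths give $|C_1|\ge|C_0|$. Since the cut has value $|C|$, it follows that $v\in C_0$ and that $C_1$ has exactly one vertex on each regular path through $C_0$. Replacing $C_0$ by $C_1$ in $S'$ enlarges $U$ and leaves all other wires unchanged. This contradicts the choice of $S'$.

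So one augmentation routes all $|C|+1$ units, and at most one of them uses an exit. Replace that exit by a path inside a wire $U'\ne U$. For each vertex of $E\cap N(U)$, add a path inside one of its private wires other than $U$ and $U'$. Cut each path at the vertex of $Q$ nearest to its end in $S'$, and keep those ending in $\partial R_1\subseteq N(U)$. They show that $R_1$ doubles $v$.

Next, for $i\in\{2,3\}$, let $V_i=B\cup\bigcup\mathcal F_i\cup U$. We have $\rho(\mathcal F_i\cup\{U\})=\rho(\mathcal F_i)$. By Menger's theorem, some set $C_i$ of $\rho(\mathcal F_i)$ vertices outside $Q$ meets all paths from $Q\cap V_i$ through $V_i$ to $\partial V_i$. A maximum linkage for $\mathcal F_i$ avoids $U$ and visits every vertex of $C_i$. Thus $C_i\cap U=\emptyset$, and consequently $\partial U\subseteq C_i$. Let $R_i$ be the set reachable from $Q\cap V_i$ inside $V_i\setminus C_i$. It contains $U$, and it is a region with $\partial R_i=C_i$. The initial parts of that linkage, together with a path to $v$ inside $U$, show that $R_i$ doubles $v$.

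Finally, $R_0\cap R_2\cap R_3\subseteq U$ and $R_1\cap U=\emptyset$, so Lemma~\ref{lem:mark} applies.
\end{proof}

By the claim, all neighbors of good wires outside $Z_1$ lie in $W=(E\cup M)\setminus Z_1$. Apply the fact above to $W$ and the good wires, discarding at most $12e$ more. Let $W''$ be the vertices of $W$ adjacent to a remaining wire. Let $R'_0$ be the union of their first private wires, and $R'_1$ the union of their second and third ones. With respect to $(H,Z_1)$, these disjoint regions both have boundary $W''$. The first has deficiency zero, and the second doubles every vertex of $W''$. Lemma~\ref{lem:mark}, with $R'_1$ taken three times, gives $W''\subseteq Z$.

We have discarded at most $22e$ wires. By~\eqref{eq:wall}, the terminals of $A_0$ in distinct remaining wires lie in distinct components of $H-D'-A'_1$.

It remains to count the components of $H-S$ that meet $A'_0$ but not $A_0$. Each contains a vertex of $Y$ and no vertex of $A_0\cup A_1$. So it contains a segment of a path of $\mathcal P$ between two consecutive vertices of $S$. There are at most $e$ such segments.
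\end{proof}

Adding the bounds for the two labels, any cuts $S_0,S_1$ of a state $\nu$ with a base, both of size $m\le k$, satisfy
\begin{equation}\label{eq:classes}
|\Pi(S_0,S_1)|-|\Pi_\nu|\le46\,(m-\base(\nu)).
\end{equation}

\subparagraph*{Seeds and compression.}
A cut $S$ of $\nu$ is \emph{admissible} if $w_\nu(S)\le46(k-|S|)$; in particular, $|S|\le k$. A state with a base is \emph{$m$-stable} if
\[
\mu(\nu)-\base(\nu)\le m-\mu(\nu).
\]
The following is immediate from~\eqref{eq:wrong} and~\eqref{eq:classes}.

\begin{observation}\label{obs:stable}
If $m\le k$, $\nu$ is $m$-stable, and $w(\nu)\le46(k-m)$, then every minimum cut of $\nu$ is admissible.
\end{observation}

Suppose that $\nu$ has a base and $\mu(\nu)\le m\le k$, but $\nu$ is not $m$-stable. Refining it then more than halves the non-negative integer $m-\base(\nu)$, which is at most $\ell$. Advances do not change this integer. So a sequence of operations contains at most $\log_2(\ell+1)$ such refinements. Put $r=\lceil\log_2(\ell+1)\rceil+1$.

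Let $Z_0$ be the set of copies, and let $Z_{j+1}=\Mark^2(H_X,Z_j)$. These sets serve all start states at once. A \emph{seed} is a state $\nu$ with $w(\nu)=0$ that is obtained from a start state by refinements using $Z_1,Z_2,\dots$, and is the first $k$-stable state of its sequence. At most $r$ refinements are involved. The seeds will be the solutions of our kernel.

\begin{lemma}\label{lem:home}
Each $S\in\Sol(G,k)$ is a cut with $w_\nu(S)=0$ of exactly one seed $\nu$, called its \emph{home}. The home depends only on $S\cap Z_r$ and on the partition of $Z_r\setminus S$ into components of $H_X-S$.
\end{lemma}

\begin{proof}
Exactly one start state has $S$ as a cut with no wrong class. It comes from the coloring of $G-S$ in which the first vertex of $X$ in each component has color~0. Let $S$ choose refinements until the state is $k$-stable. By Observation~\ref{obs:ops} and~\eqref{eq:wrong}, the result is a seed with $w_\nu(S)=0$.

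Conversely, suppose that $S$ is a cut of a seed $\nu$ and $w_\nu(S)=0$. Then $S$ has no wrong class in any earlier state, so the start state is the one above. Each terminal of label~1 is connected in $H_X-S$ to a copy of label~1, and no terminal of label~0 is. Hence each refinement is the one chosen by $S$. All these choices depend only on the stated data.
\end{proof}

Every set $Q$ or $Z$ in the rest of the proof arises from $Z_0$ by $O(r)$ applications of $\Mark$ and at most $k+1$ advances. We fix a bound $N=k^{O(r)}$ on their sizes, with $N\ge k$.

\begin{lemma}\label{lem:circuit}
In randomized polynomial time we can construct a circuit of size $N^{O(1)}$ whose satisfying inputs are in bijection with the seeds.
\end{lemma}

\begin{proof}
Describe a seed by $c$, its number of refinements, and its subsets $D,A_0,A_1$ of $Z_r$. The earlier states are recovered by intersecting with the sets $Z_j$. To verify a description we need $G[X]$ and, for each of these states, the value $\mu$ and the set $Y$. We also need the partition $\Pi_\nu$ of the last state. All of this is determined by minimum separator sizes in $H_X$, capped at $k+1$, where some vertices of $Z_r$ are deleted, some are undeletable, and the sets to be separated lie in $Z_r$.

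Replace each vertex of $Z_r$ by $k+1$ twins, apply Proposition~\ref{prop:cover}(a) to all twins, and bypass the vertices outside the resulting set. Keeping zero, one, or all twins of a vertex makes it deleted, deletable, or undeletable. So a graph of size $N^{O(1)}$ answers all the queries, and verification takes time $N^{O(1)}$.
\end{proof}

Let $n_0=N^{O(1)}$ be a threshold to be fixed below, with $n_0\ge N$. If $n\le n_0$, the compression algorithm outputs $(G,k)$, and lifting is the identity. Otherwise it applies Lemma~\ref{lem:encode} to the circuit of Lemma~\ref{lem:circuit}, with a message listing $X$ and $Z_1,\dots,Z_r$. As $\log_2 n<k$, the output has size $N^{O(1)}=k^{O(\log(\ell+2))}$. It also satisfies the promise, because it has no solution smaller than its budget.

\subparagraph*{Listing the admissible cuts of a seed.}
We first solve the problem inside a small set.

\begin{lemma}\label{lem:small}
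Let $\nu$ have a base, and let $Q\subseteq Z\subseteq V(H)$ with $|Z|\le N$. The admissible cuts of $\nu$ contained in $Z$ can be listed with polynomial delay, after preprocessing in time $N^{O(k-\base(\nu))}\poly(n)$.
\end{lemma}

\begin{proof}
Bypass all vertices outside $Z$, and stop if no cut of size at most $k$ remains. Fix a maximum flow. As in Lemma~\ref{lem:components}, each cut of size at most $k$ determines the set $E$ of its vertices outside $D$ that lie on no regular path, and $|E|\le2(k-\base(\nu))$.

We try every $E\subseteq Z\setminus Q$ within this bound that meets no flow path exactly once. Let $\mathcal P$ be the flow paths that miss $E$. The cuts belonging to $E$ are those that consist of $D\cup E$ and one chosen vertex outside $Q$ on each path of $\mathcal P$. They all have the same size, and we skip $E$ if it exceeds $k$.

For a path $p_0\dots p_t$ of $\mathcal P$, let the Boolean variable $z_i$ say that the chosen vertex comes after $p_i$. We require $z_0$, $\neg z_t$, and $z_i\Rightarrow z_{i-1}$, and also $z_{i-1}\Rightarrow z_i$ when $p_i\in Q$. An \emph{anchor} is one of the triples $(p_i,z_i,p_0)$ and $(p_i,\neg z_{i-1},p_t)$, or a triple $(u,\mathrm{true},u)$ for a terminal $u$. When its literal holds, its first vertex is undeleted and connected to its terminal. Every undeleted vertex on $\mathcal P$ has an anchor whose literal holds.

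A \emph{link} is a pair of anchors whose first vertices are equal, or are joined by a path in $H-D-E$ with no inner vertex on $\mathcal P$. It \emph{joins} the two terminals of its anchors, and it is \emph{active} if both literals hold. There are $N^{O(1)}$ links. Two terminals are connected after the deletion if and only if a chain of active links joins them.

So the cuts belonging to $E$ are the assignments in which no active link joins $A_0$ to $A_1$. These conditions are implications between variables and constants. If they are satisfiable, they have a least solution $S_0$ and a greatest solution $S_1$. A link within $A_0$ that is active for $S_0$ is active for all solutions, and so is a link within $A_1$ that is active for $S_1$. Therefore $\Pi(S_0,S_1)$ refines $\Pi(S)$ for every solution $S$.

We now branch, keeping a 2-CNF formula and a partition $\Pi$, initially $\Pi(S_0,S_1)$. Order the links that join different classes of $\Pi$. For each of them, create a branch in which it is active and all earlier ones are inactive, and merge its two classes. Create one more branch, a leaf, in which all are inactive. Each condition is a set of clauses with at most two literals. Discard unsatisfiable branches.

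The partition always refines $\Pi_\nu$, so by~\eqref{eq:classes} there are at most $46(k-\base(\nu))$ merges along a branch. The leaves partition the cuts belonging to $E$, and all cuts $S$ in a leaf have $\Pi(S)=\Pi$. We can thus keep exactly the leaves whose cuts are admissible. Flashlight search lists the solutions of their formulas.
\end{proof}

\begin{lemma}\label{lem:search}
There is an absolute constant $\gamma\in\mathbb N$ with the following property. Given a seed, we can report all its admissible cuts, and nothing else, possibly with repetitions. The first report takes polynomial time. At every later moment, the time used is at most
\[
\poly(n)\sum_T N^{\gamma(k-|T|)},
\]
where the sum is over the distinct cuts reported so far.
\end{lemma}

\begin{proof}
First report a minimum cut of the seed, which is admissible by Observation~\ref{obs:stable}. Then, for each $m\le k$, \emph{visit} the seed, where a visit to $\nu$ works as follows.
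\begin{enumerate}
\item If $D$ is an admissible cut of $\nu$, report it.
\item For each $v\in V(H)\setminus Q$, let $\nu_v$ be the advance at $v$. If $\mu(\nu_v)\le m$, do the following.
\begin{enumerate}[(a)]
\item Let $Z^0$ be the set $Q$ of $\nu_v$. Compute $Z^1,\dots,Z^{r+1}$ by iterating $\Mark^2$ in the graph of $\nu_v$.
\item Using Lemma~\ref{lem:small}, list and report the admissible cuts $T\subseteq Z^{r+1}$ of $\nu_v$.
\item As each $T$ with $|T|\le m$ is listed, try every $J\subseteq Z^r$ with $|J|\le46(k-|T|)$. Refine $\nu_v$, using $Z^1,Z^2,\dots$, until it is $m$-stable. In these refinements, add the vertices of $T$ to $D$, and give label~1 exactly to the new terminals that are connected, after deleting $T$, to $J$ or to the set $A_1$ of $\nu_v$. Give up if $T$ ceases to be a cut. If $T$ is an admissible minimum cut of the resulting state, visit that state, unless it was already visited from $\nu_v$.
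\end{enumerate}
\end{enumerate}
The recursion has depth at most $k$, since $D$ grows. Each branch contains at most $r$ refinements after the seed, so the bound $N$ applies. By Observation~\ref{obs:ops}, every reported set is an admissible cut of the seed.

\emph{Completeness.} Let $S$ be an admissible cut of size $m$ of a visited state $\nu$. If $S=D$, it is reported. Otherwise let $v$ be the first vertex of $S\setminus Q$. Starting from $\nu_v$, let $S$ choose refinements until an $m$-stable state $\nu'$ is reached. Then $S$ is admissible for $\nu'$, so $w(\nu')\le46(k-m)$. By Lemma~\ref{lem:mincut} and Observation~\ref{obs:stable}, $\nu'$ has an admissible minimum cut $T\subseteq Z^{r+1}$. It is admissible for $\nu_v$ too, so it is listed.

Consider the components left by $T$ that contain a terminal of label~1 of $\nu'$ but no terminal of $\nu_v$. Each gives a wrong class, so there are at most $46(k-|T|)$ of them. Taking one terminal from each gives a set $J$ for which step~(c) rebuilds $\nu'$. So $\nu'$ is visited, and by induction $S$ is reported.

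\emph{Time.} Each visited state $\nu$ has an admissible minimum cut $T$ that was reported before the visit. Stability gives $k-\base(\nu)\le2(k-|T|)$. We charge to $T$ the marking, the preprocessing in Lemma~\ref{lem:small}, and the wait for the first listed cut, for all $v$. To each listed cut we charge its own step~(c), excluding recursive visits, and the wait for the next listed cut. Every charge to a cut $T$ is at most $N^{O(k-|T|)}\poly(n)$, and is made at a state for which $T$ is admissible.

It remains to count these states for fixed $m$ and $T$. On the way from the seed to such a state, every advance is at the first vertex of $T\setminus Q$, and $T$ determines the additions to $D$. So the state is determined by its depth and by the labels of the new terminals. Consider these terminals, at most $N$, in order of creation. The label of a terminal is forced if its component, after deleting $T$, already contains a terminal. Otherwise, label~1 creates a wrong class, and this happens at most $46(k-|T|)$ times. There are thus $O(k)\cdot(N+1)^{46(k-|T|)}$ such states.
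\end{proof}

\subparagraph*{Fillers and lifting.}
A set $T$ may be admissible for many seeds, and each of them spends time on it. We reserve separate supersets of $T$ for each such seed.

Let $T$ be an admissible cut of a seed $\nu$, with $\sigma=k-|T|\ge1$. Let $J$ contain the first terminal of each wrong class. Then $T$ and $J$ determine $\nu$ in polynomial time. Indeed, they determine $c$ and hence the labels in every component of $H_X-T$ that contains a copy. In any other component, the terminals have label~1 exactly when the component meets $J$.

Write $J$ in increasing order, padded with blanks to $46\sigma$ entries. A \emph{letter} consists of 46 entries from $Z_r\cup\{\text{blank}\}$ and a number in $[N^\gamma]$. A \emph{word for $(T,\nu)$} is a sequence of $\sigma$ letters whose entries spell $J$. There are $N^{\gamma\sigma}$ such words. Given $T$ and a sequence of letters, we can decide in polynomial time whether it is a word for some seed, and find that seed, which is unique.

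Fix disjoint \emph{buckets} of $5N$ vertices each in $V(G)\setminus(X\cup Z_r)$. There is one bucket for each tuple $(b,g,j,\alpha)$, where $b,g\in\{0,\dots,k\}$, $j\in[k]$, and $\alpha$ is a letter. We choose $n_0=N^{O(1)}$ large enough for the buckets to exist. The buckets with first index $b$ form \emph{group $b$}. The \emph{weight} of a vertex is the index $g$ of its bucket, or zero if it has none.

Given $T$ and a word $\alpha_1\dots\alpha_\sigma$, let $b$ be the first group disjoint from $T$. For each $j<\sigma$, add to $T$ the first vertex of bucket $(b,0,j,\alpha_j)$, and call the result $S_0$. Choose $g$ so that $g$ plus the weight of $S_0$ is congruent to $b$ modulo $k+1$. In bucket $(b,g,\sigma,\alpha_\sigma)$, take the first pair $u<u'$ such that the components of $H_X-S_0-u$ and of $H_X-S_0-u'$ partition $Z_r\setminus S_0$ in the same way. We call $S_0\cup\{u\}$ a \emph{filler of $(T,\nu)$}, and $S_0\cup\{u'\}$ its \emph{partner}.

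\begin{lemma}\label{lem:filler}
Fillers and partners exist and are solutions of size $k$. Different choices of $T$ and the word give different fillers and different partners, and no partner is a filler. A filler has the same home as its partner. Fillers can be recognized in polynomial time.
\end{lemma}

\begin{proof}
Consider the forest of incidences between the vertices and the blocks of $H_X-S_0$. Deleting $u$ separates two connected vertices exactly when $u$ lies on the path between them in this forest. The union of the paths between vertices of $Z_r$ has at most $2N$ nodes that belong to $Z_r$ or have degree at least three. The rest of it consists of at most $2N$ paths. The partition created by $u$ depends only on which of these nodes or paths contains $u$, if any. So there are at most $4N+1<5N$ partitions, and the pair $u,u'$ exists.

Both sets are supersets of $T$ of size $k$, and they have the same home by Lemma~\ref{lem:home}. The weight of either set reveals $b$. Its vertices outside group $b$ form $T$, and its vertices inside group $b$ reveal the word. Repeating the construction then tells us whether the set is the filler or the partner.
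\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oct}]
The compression algorithm was given after Lemma~\ref{lem:circuit}. It remains to lift a seed $\nu$. Let $\mathcal S_\nu$ consist of
\begin{itemize}
\item the solutions with home $\nu$ that are not fillers, and
\item the fillers of $(T,\nu)$, over all admissible cuts $T$ of $\nu$ with $|T|<k$.
\end{itemize}
By Lemmas~\ref{lem:home} and~\ref{lem:filler}, every solution lies in exactly one set $\mathcal S_\nu$. These sets do not depend on the coin tosses of the lifting algorithm.

Define the \emph{yield} of an admissible cut $T$ of $\nu$ as follows. If $|T|<k$, it consists of the fillers of $(T,\nu)$, together with $T$ itself if $w_\nu(T)=0$. If $|T|=k$, then $w_\nu(T)=0$, so $T$ has home $\nu$. Its yield is then $T$ alone if $T$ is not a filler, and the partner of $T$ alone otherwise.

The yield of $T$ is a subset of $\mathcal S_\nu$ with at least $N^{\gamma(k-|T|)}$ elements, and can be generated with polynomial delay. Every element of $\mathcal S_\nu$ lies in one or two yields, and in two only if both come from cuts of size $k$. Since $\nu$ has an admissible cut, $\mathcal S_\nu$ is non-empty.

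Run the search of Lemma~\ref{lem:search}. Whenever it reports a new cut, put a generator for its yield in a queue. Use a trie to ignore repeated cuts and repeated one-element yields. By Lemma~\ref{lem:search}, there is a polynomial $p$ such that, after $i\cdot p(n)$ steps of this process, the yields queued so far contain at least $i$ distinct solutions, unless the search has ended. So we alternate between $p(n)$ steps of the process and one output from the queue. When the search ends, we empty the queue. This lists $\mathcal S_\nu$ without repetition and with polynomial delay.
\end{proof}

\section{Final remarks}\label{sec:final}

We have shown that the matroid approach to kernelization extends to enumeration in the model of Golovach et al. It gives polynomial kernels for edge bipartization and for near-minimum odd cycle transversals, and a quasi-polynomial kernel for all odd cycle transversals of size at most $k$.

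The main open question is whether \EOCT{} has a polynomial PDE kernel for unrestricted $k$. Our only superpolynomial loss comes from the $O(\log\ell)$ refinements, each of which multiplies the size of the marked set by $k^{O(1)}$. It would also be interesting to derandomize Lemma~\ref{lem:mark}, perhaps by combining valuations with the representations of~\cite{KK}, and to make our lifting algorithm work in polynomial space. Finally, we ask about the deletion sets of \textsc{Almost 2-SAT} and about \textsc{Enum Vertex Cover} parameterized above the matching number. Supersets can pay for the search in those problems too, but the cuts involved are directed, and our decomposition step relies on the graph being undirected.

\end{document}
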